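\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Oq}{\mathrm{O}(q)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{On the volume of leaf closures\\ and the first secondary invariant of the central sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Alvarez L\'opez proved that the mean curvature class of a Riemannian foliation on a closed manifold is $-2\pi$ times the first secondary invariant of Molino's central sheaf. A short proof is obtained by differentiating one function, the volume of the leaf closures in the transverse frame bundle. The argument applies to every bundle-like metric and gives an identity of differential forms.
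\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Consider a closed manifold $M$ with a Riemannian foliation $\F$ of codimension $q$ and a bundle-like metric $g$. Two classes in the basic cohomology group $H^1(M/\F)$ decide whether $\F$ is taut. One is the class $\xi$ of the basic component $\kappa_b$ of the mean curvature form $\kappa$ of the leaves \cite{Alv92}. The other is the secondary invariant $\Delta_\ast(y_1)$ of the flat vector bundle $C$ whose parallel sections form Molino's central sheaf $\cC$; its relation with tautness comes from \cite{MolinoSergiescu,Sergiescu,Masa}. Our purpose is to give a simpler proof of the main theorem of \cite{Alv96}.

\begin{thm}[\'Alvarez L\'opez]\label{thm:xi}
For every Riemannian foliation on a closed manifold, $\xi=-2\pi\,\Delta_\ast(y_1)$ in $H^1(M/\F)$.
\end{thm}

The foliation and the metric lift to the bundle $\hat M$ of transverse orthonormal frames. The sections of $\cC$ lift too, and measuring their lifts gives a Euclidean structure on $C$ (Sect.~\ref{sec:preliminaries}). Let $\Delta(y_1)$ be the corresponding representative of $\Delta_\ast(y_1)$. For $x\in M$, let $v(x)$ be the volume of the closure of the lifted leaf through any frame at $x$. This is a smooth positive basic function, so Theorem~\ref{thm:xi} is contained in the following formula.

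\begin{thm}\label{thm:forms}
For every bundle-like metric, $\kappa_b=-2\pi\,\Delta(y_1)-d\log v$.
\end{thm}

The idea is that a flow preserving the lifted foliation permutes its leaf closures. It expands volume along the leaves at the rate $-\kappa$. Since it commutes with the central sheaf, it expands volume in the remaining directions of a leaf closure at the rate $-2\pi\,\Delta(y_1)$. The mean value of the sum of the two rates is the logarithmic derivative of $v$.

The proof in \cite{Alv96} has more stages. It realizes $\Delta(y_1)$ as a mean curvature form on the total space of $C$ (Proposition~2.1 there). It then passes to the holonomy pseudogroup and uses Salem's local model to split this form into the trace of an adjoint representation and the mean curvature of the orbit closures (Proposition~4.1). Finally, after reduction to the transversely parallelizable case, it replaces the metric by one with minimal leaf closures, and treats the directions tangent and normal to them separately (Sect.~7). This replacement relies on the invariance theorem for $\xi$ \cite[Theorem~5.2]{Alv92} and on the existence of such a metric, for which $\kappa$ has to agree with a basic form in all directions normal to the leaf closures.

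None of these ingredients is used here. The metric is never changed, and there are no cases. The only substantial input is Molino's structure theorem, which is already needed to define $\cC$. In particular, the existence of $\kappa_b$, its closedness, and the independence of its class from $g$, all due to \cite{Alv92}, are obtained as consequences.

We do keep from \cite[Sect.~7]{Alv96} the idea of splitting the tangent bundle of a leaf closure along and across the leaves, and then integrating over the closure. The lifted metric, and the computation of basic components by averaging over the lifted leaf closures, come from \cite[Sect.~2]{Alv92}; see also \cite{ParkRichardson}. The use of the determinant of $\cC$ together with the basic fibration goes back to Sergiescu \cite{Sergiescu}. For the fibers of a fiber bundle we have $C=0$, and Theorem~\ref{thm:forms} reduces to a known formula (see e.g.\ \cite[Corollary~2.1.18]{Bohn}). Nozawa computed periods of $\xi$ from the holonomy of the basic fibration \cite[Sect.~2]{Nozawa08}. The holonomy of $\det C$ is also related to the mean curvature in \cite{NozawaRoyo} for flows, and in \cite{Nozawa12} in general. These two papers construct metrics with basic mean curvature, extending Dom\'{\i}nguez's theorem \cite{Dominguez}; the general construction needs smoothing operators and duality for Haefliger cohomology.

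Theorem~\ref{thm:forms} also gives the unimodularity criteria of \cite[Theorems~1.2 and~1.5(i)]{Alv96}.

\begin{cor}\label{cor:unimodular}
For any bundle-like metric, the following are equivalent:
\begin{itemize}
\item[(i)] The structural Lie algebra $\g$ of $\F$ is unimodular.
\item[(ii)] $\kappa_b$ restricts to zero on every leaf closure.
\item[(iii)] Some representative of $\Delta_\ast(y_1)$ restricts to zero on every leaf closure.
\end{itemize}
\end{cor}

\section{The forms $\kappa_b$ and $\Delta(y_1)$}\label{sec:forms}

We recall the definitions, with the signs and constants of \cite{Alv96}. We may take $M$ connected. All integrals refer to Riemannian densities, so nothing is assumed to be orientable.

An infinitesimal transformation of $\F$ is a vector field whose flow maps leaves to leaves. Its class modulo $\T\F$ is called a transverse field, and will always be represented by the vector field in that class which is orthogonal to the leaves. For a bundle-like metric, the transverse fields are the metric duals of the basic $1$-forms, and the scalar product of two of them is a basic function.

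Let $\theta_Z$ denote the Lie derivative along a vector field $Z$. For a subbundle $E$ of the tangent bundle of a Riemannian manifold, with local orthonormal frame $(e_a)$, put
\[
\dv_EZ=\frac12\sum_a(\theta_Zg)(e_a,e_a)=\sum_a g(\nabla_{e_a}Z,e_a)\;.
\]
This is the rate at which the flow of $Z$ expands volume along $E$, and it is additive for orthogonal sums of subbundles. The mean curvature form $\kappa$ vanishes on $\T\F$, and is given by
\begin{equation}\label{eqn:kappa}
\kappa(Y)=-\dv_{\T\F}Y\quad\mbox{for $Y$ orthogonal to the leaves}\;.
\end{equation}
Its basic component $\kappa_b$ is the basic $1$-form, necessarily unique, such that $\kappa-\kappa_b$ is $L^2$-orthogonal to all basic $1$-forms. In other words,
\begin{equation}\label{eqn:kappab}
\int_M(\kappa-\kappa_b)(Y)=0\quad\mbox{for every global transverse field $Y$}\;.
\end{equation}

The sheaf $\cC$ is locally constant. Its stalks are the fibers of $C$, and a local basis $X_1,\dots,X_m$ of $\cC$ is a parallel frame of $C$. Take a Euclidean structure on $C$ for which the functions $G_{ij}=\langle X_i,X_j\rangle$ are basic, and let
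\[
D=|X_1\wedge\dots\wedge X_m|=\sqrt{\det(G_{ij})}\;,
\]
with $D=1$ if $m=0$. By definition, $2\pi\,\Delta(y_1)$ is the trace of the connection matrix of $C$ in a local orthonormal frame (\cite{KamberTondeur}, \cite[Sect.~2]{Alv96}). Equivalently, $\nabla e=2\pi\,\Delta(y_1)\otimes e$ for a local unit section $e$ of $\bigwedge^mC$. The choice $e=D^{-1}X_1\wedge\dots\wedge X_m$ gives
\begin{equation}\label{eqn:Delta}
2\pi\,\Delta(y_1)=-d\log D\;.
\end{equation}
Thus $\Delta(y_1)$ is a closed basic form on $M$, and $\Delta_\ast(y_1)$ is its basic class. Another such Euclidean structure multiplies $D$ by a global positive basic function, and so gives the same class.

\section{Preliminaries on the transverse frame bundle}\label{sec:preliminaries}

Let $\pi:\hat M\to M$ be the principal $\Oq$-bundle of orthonormal frames of $\T\F^\perp$. We use the following statements of Molino's theory \cite[Sect.~3.3 and Chapters~4 and~5]{Molino}.
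\begin{itemize}
\item[(A)] $\hat M$ has an $\Oq$-invariant foliation $\hF$ whose leaves cover those of $\F$ via $\pi$. The connection form $\omega$ of the transverse Levi-Civita connection is $\hF$-basic.
\item[(B)] The leaf closures of $\hF$ are the fibers of a smooth fiber bundle $\pi_b:\hat M\to W$.
\item[(C)] The local sections of $\cC$ are the local transverse Killing fields $X$ whose natural lifts $\hat X$ commute, as transverse fields, with every global transverse field of $\hF$. These lifts are $\Oq$-invariant, and the lifts of a local basis of $\cC$ form a frame of $\ker(d\pi_b)/\T\hF$.
\end{itemize}

Fix an $\mathrm{Ad}$-invariant Euclidean norm on $\mathfrak{o}(q)$, and give $\hat M$ the $\Oq$-invariant metric
\[
\hat g=\pi^\ast g+|\omega|^2\;.
\]
It is bundle-like for $\hF$ by (A). The map $\pi$ is a Riemannian submersion whose fibers all have the same volume. The map $\pi_b$ is also a Riemannian submersion for some metric on $W$, because the scalar product of the pull-backs of two $1$-forms on $W$ is basic, and hence constant on each leaf closure. Applying Fubini's theorem to both maps, we get
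\begin{equation}\label{eqn:Fubini}
\vol(\Oq)\int_Mf=\int_{w\in W}\int_{\pi_b^{-1}(w)}\pi^\ast f\quad\mbox{for $f\in C^\infty(M)$}\;.
\end{equation}

For local sections $X,X'$ of $\cC$ and $z\in\hat M$, set
\[
\langle X,X'\rangle(\pi(z))=\hat g(\hat X,\hat X')(z)\;,\qquad v(\pi(z))=\vol(N_z)\;,
\]
where $N_z$ is the fiber of $\pi_b$ through $z$. Both right hand sides are smooth and $\hF$-basic. They are also $\Oq$-invariant, since $\Oq$ preserves $\hat g$, $\hF$, $\hat X$ and $\hat X'$. So the left hand sides are well defined smooth basic functions. Clearly $v>0$, and $\langle\cdot,\cdot\rangle$ is positive definite on $C$ by (C). These are the function and the Euclidean structure of Theorem~\ref{thm:forms}.

\section{Variation of the volume of the leaf closures}\label{sec:proof}

{\em Proof of Theorems~\ref{thm:xi} and~\ref{thm:forms}}. Let $Y$ be a global transverse field on $M$, dual to a basic $1$-form $\beta$. Its $\omega$-horizontal lift $Z$ is $\hat g$-dual to the basic form $\pi^\ast\beta$, and is therefore a global transverse field of $\hF$. Let $N$ be a leaf closure of $\hF$. By (C), along $N$ there is an orthogonal splitting $\T N=\T\hF\oplus E$, where $E$ has the local frame $\hat X_1,\dots,\hat X_m$.

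The form $\omega$ vanishes on $\T\hF$, hence so does $\theta_Z|\omega|^2$ by the Leibniz rule. Thus $\hat g=\pi^\ast g$ and $\theta_Z\hat g=\pi^\ast\theta_Yg$ on $\T\hF$, and Eq.~(\ref{eqn:kappa}) gives
\begin{equation}\label{eqn:along}
\dv_{\T\hF}Z=-\pi^\ast(\kappa(Y))\;.
\end{equation}
By (C), the brackets $[Z,\hat X_i]$ are tangent to $\hF$, and hence orthogonal to every $\hat X_j$. So $(\theta_Z\hat g)(\hat X_i,\hat X_j)=Z(\hat g(\hat X_i,\hat X_j))=\pi^\ast(YG_{ij})$. Taking the trace, with $G=(G_{ij})$, we get
\begin{equation}\label{eqn:across}
\dv_EZ=\tfrac12\,\pi^\ast\tr(G^{-1}\,YG)=\pi^\ast(Y\log D)\;.
\end{equation}
Recall that $d\log D$ is globally defined by Eq.~(\ref{eqn:Delta}).

The flow $\phi_t$ of $Z$ maps leaves to leaves, and hence leaf closures to leaf closures. Therefore $v(\pi(\phi_t(z)))=\vol(N,\phi_t^\ast\hat g)$ for every $z\in N$. Differentiating at $t=0$ and adding Eqs.~(\ref{eqn:along}) and~(\ref{eqn:across}),
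\[
(Yv)(\pi(z))=\int_N\dv_{\T N}Z=\int_N\pi^\ast\bigl(Y\log D-\kappa(Y)\bigr)\;.
\]
In particular the left hand side is independent of $z\in N$. Since $\pi^\ast v=\vol(N)$ on $N$, it equals $\int_N\pi^\ast(Y\log v)$. So the pull-back of $(\kappa-d\log D+d\log v)(Y)$ has integral zero on every $N$, and Eq.~(\ref{eqn:Fubini}) yields
\[
\int_M(\kappa-d\log D+d\log v)(Y)=0\;.
\]
As $Y$ is arbitrary, the basic form $d\log D-d\log v$ has the defining property~(\ref{eqn:kappab}) of $\kappa_b$. By Eq.~(\ref{eqn:Delta}),
\[
\kappa_b=d\log D-d\log v=-2\pi\,\Delta(y_1)-d\log v\;.
\]
Since $\log v$ is a global basic function, $\kappa_b$ is closed and $\xi=-2\pi\,\Delta_\ast(y_1)$. $\Box$

\section{Application to the structural Lie algebra}\label{sec:unimodularity}

Here we use some further standard facts from \cite{Molino}. The stalks of $\cC$ are Lie algebras opposite to $\g$, and their values span, together with $\T\F$, the tangent spaces of the leaf closures of $\F$. Moreover $X\mapsto\hat X$ preserves brackets, and each $\hat X$ preserves $\omega$, so that it is a transverse Killing field for $\hat g$.

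\medskip

{\em Proof of Corollary~\ref{cor:unimodular}}. Let $X$ be a local section of $\cC$. Since $\hat X$ is Killing,
\[
XG_{ij}=\langle[X,X_i],X_j\rangle+\langle X_i,[X,X_j]\rangle\;,
\]
whence $X\log D=\tr\ad_X$, the trace being taken in the stalk of $\cC$. Basic functions on $M$ are constant on the leaf closures, so $Xv=0$. Theorem~\ref{thm:forms} now gives
\[
\kappa_b(X)=\tr\ad_X\;,
\]
which proves that (i) and (ii) are equivalent. By the same property of basic functions, all representatives of a class in $H^1(M/\F)$ have the same restriction to each leaf closure. So (ii) and (iii) are equivalent by Theorem~\ref{thm:xi}. $\Box$

\end{document}
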